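\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\B}{\{0,1\}}
\newcommand{\fixe}{\text{\sc fix}}

\title{Short proofs of the bounds on fixed points\\ in monotone Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\phi_m(G)$ be the largest number of fixed points of a monotone Boolean network with interaction graph $G$. Aracena, Richard and Salinas bounded $\phi_m(G)$ in terms of the transversal number $\tau$, the cycle packing number $\nu$ and the special packing number $\nu^*$, and proved that $\phi_m(G)=2^\tau$ if and only if $\nu^*=\tau$. We give short proofs of these results. The upper bound follows from a maximum principle for the difference of two fixed points, together with one extremal choice of cycles. The three lower bounds follow from a single construction. This construction also improves the bound $2^{\nu/3^c}$ to $2^{\nu/(2c+1)}$, where $c$ is the length of a longest chordless cycle.
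\end{abstract}

\section{Introduction}

A {\em Boolean network} is a map $f=(f_1,\dots,f_n)$ from $\B^n$ to itself. Such maps serve as models of gene regulation \cite{K69,T73} and also arise in network coding \cite{R07,GRF16}. The {\em interaction graph} of $f$ is the digraph $G$ on $[n]=\{1,\dots,n\}$ in which $uv$ is an arc exactly when $f_v$ depends on $x_u$.

\medskip
The cycles of $G$ limit the number of fixed points of $f$. Let $\tau$ be the least size of a {\em feedback vertex set}, a set of vertices meeting all cycles, and let $\nu$ be the largest number of vertex-disjoint cycles. The {\em feedback bound} of Riis \cite{R07} and Aracena \cite{A08} says that $f$ has at most $2^\tau$ fixed points. Later developments are surveyed in \cite{G18,R19}.

\medskip
More is true when $f$ is {\em monotone}, that is, when $x\leq y$ implies $f(x)\leq f(y)$. The Knaster-Tarski theorem \cite{T55} then states that {\em the fixed points of $f$, ordered by $\leq$, form a non-empty lattice}. Aracena, Richard and Salinas \cite{ARS17} showed how $G$ restricts the shape of this lattice. They deduced bounds on $\phi_m(G)$, the largest number of fixed points of a monotone network whose interaction graph is exactly $G$. Our purpose is to simplify their proofs.

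\subsection{Results}

\subsubsection{Upper bound}

The main theorem of \cite{ARS17} (Theorem~2 there, Theorem~\ref{thm:upper} here) says that the set of fixed points is isomorphic to a lattice $L\subseteq\B^\tau$ with no chain of size $\nu+2$, no $(\nu+1)$-pattern and no special $(\nu^*+1)$-pattern. Patterns and $\nu^*$ are defined in Section~\ref{sec:notation}.

\medskip
The original proof treats the assertions separately. It obtains the isomorphism by induction along a topological order, the bound on chains from a theorem on signed cycles \cite{A08}, and the bound on patterns by a direct argument. Special patterns are the difficult part. For these it orders the strong components of an induced subgraph, locates a cycle in the first component that has one, and builds the required paths by a case analysis.

\medskip
We use one tool throughout. If $x$ and $y$ are fixed points, then from any vertex other than a source one can step backwards along an arc without decreasing $x-y$. This maximum principle gives the isomorphism and the two bounds involving $\nu$ in a few lines. For special patterns we take the cycles that reach the most vertices, and the same principle shows that they form a special packing. No decomposition of the digraph is needed.

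\medskip
Several ingredients are not new. The backward walk through the coordinates where two fixed points differ is the classical argument of \cite{A08}; see also \cite{R19}. The sets $\{v:x_v>y_v\}$ and $\{v:x_v\geq y_v\}$ and the local facts that we gather in Lemma~\ref{lem:local} occur in the proof of \cite[Lemma~5]{ARS17}. Related local arguments appear in \cite{R18} for signed digraphs, and in \cite[Theorem~2]{RHQ26} for the least and greatest fixed points. Lemma~\ref{lem:local}(a) is a Boolean instance of the non-expansiveness of order-preserving maps that commute with adding constants \cite{CT80}.

\subsubsection{Lower bounds}

Let $c$ be the length of a longest chordless cycle of $G$, with $c=0$ if $G$ is acyclic. Theorem~4 of \cite{ARS17} gives the lower bounds $\nu+1$, $2^{\nu^*}$ and $2^{\nu/3^c}$. The first is proved with a threshold network and the second with a different network. The third also needs an induction based on a theorem of Lee on dominating sets \cite{L98}. We prove
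\[
\max\{\nu+1,\ 2^{\nu^*},\ 2^{\nu/(2c+1)}\}\leq\phi_m(G)
\]
with a single construction, applied to a chain, to a cube and to a subcube. Since $2c+1\leq 3^c$, this contains the original statement. The construction extends that of \cite[Lemma~9]{ARS17} by allowing each vertex of the packing to use either a disjunction or a conjunction. The characterization of the digraphs with $\phi_m(G)=2^\tau$ \cite[Theorem~3]{ARS17} follows at once.

\subsection{Notations and basic definitions}\label{sec:notation}

Cycles, paths and walks are directed, and loops count as cycles. A {\em path} has at least one arc, and its vertices are distinct except that its two ends may coincide. A {\em walk} may repeat vertices and may have length zero. A set of vertices {\em reaches} $w$ in a subgraph if that subgraph has a walk from the set to $w$. We write $N^-(v)$ for the set of in-neighbors of $v$, and call $v$ a {\em source} if $N^-(v)=\emptyset$. The set of sources of $G$ is denoted $C_0$. The set of fixed points of $f$ is $\fixe(f)$, the restriction of $x$ to $I$ is $x_I$, and $\overline{x}=1-x$. The next two definitions are those of \cite{ARS17}.

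\begin{definition}
A {\em $k$-pattern} in $X\subseteq\B^n$ consists of points $x^1,\dots,x^k$ and $y^1,\dots,y^k$ of $X$ such that $x^p\leq y^q$ holds exactly when $p\neq q$. It is {\em special} if $y^p=\overline{x^p}$ for every $p$.
\end{definition}

\begin{definition}
A {\em packing} is a family $C_1,\dots,C_k$ of vertex-disjoint cycles. A path is {\em principal} if none of its arcs and none of its internal vertices lie on these cycles. The packing is {\em special} if, for each $i\in[k]$, every vertex of $C_i$ that ends a principal path from another cycle of the packing also ends a principal path from $C_i$ or from a source. The largest size of a special packing is $\nu^*$.
\end{definition}

Clearly $\nu^*\leq\nu\leq\tau$. Given a packing, we write $v'$ for the predecessor of $v$ on its cycle, and for every vertex $v$ of $G$ we set
\[
J(v)=\{\,j\in\{0,1,\dots,k\}:\text{there is a principal path from $C_j$ to $v$}\,\}.
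\]
Thus the packing is special if and only if
\begin{equation}\label{eq:special}
J(v)=\emptyset\quad\text{or}\quad J(v)\cap\{0,i\}\neq\emptyset\qquad\text{for all $i\in[k]$ and $v\in C_i$.}
\end{equation}
A walk of positive length with no arc and no internal vertex in the packing can be shortened to a principal path with the same ends. So we may use such walks to compute $J(v)$.

\subsection{Organization}

Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} proves the lower bounds and the characterization. Section~\ref{sec:conclusion} contains two examples. The proofs of the three theorems use no outside result other than the Knaster-Tarski theorem.

\section{Upper bound for monotone networks}\label{sec:upper}

In this section $f$ is a monotone network, $G$ is its interaction graph, and $I$ is a feedback vertex set of $G$.

\subsection{Maximum principle and isomorphism}

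\begin{lemma}\label{lem:local}
Let $x,y\in\fixe(f)$ and $d=x-y\in\{-1,0,1\}^n$. Let $v$ be a vertex and $N=N^-(v)$.
\begin{itemize}
\item[(a)] If $v$ is a source then $d_v=0$. Otherwise $d_u\geq d_v$ for some $u\in N$.
\item[(b)] If $d_v=1$, $u\in N$, and $d=-1$ on $N\setminus\{u\}$, then $N=\{u\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $d_v=f_v(x)-f_v(y)$, and $f_v$ is a monotone function of the variables in $N$.

(a) If $v$ is a source then $f_v$ is constant. Otherwise let $m=\max_{u\in N}d_u$. If $m=1$ then $d_v\leq m$ trivially. If $m=0$ then $x_N\leq y_N$, so $d_v\leq 0$. If $m=-1$ then $x_N=0$ and $y_N=1$, so $d_v=-1$ because $f_v$ is not constant.

(b) On $N\setminus\{u\}$ we have $x=0$ and $y=1$. Let $z\in\B^n$. If $z_u=1$ then $z_N\geq x_N$, so $f_v(z)\geq x_v=1$. If $z_u=0$ then $z_N\leq y_N$, so $f_v(z)\leq y_v=0$. Hence $f_v(z)=z_u$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
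Let $x,y\in\fixe(f)$ and $d=x-y$. Every vertex $w$ is reached, in the subgraph induced by $\{v:d_v\geq d_w\}$, from a source of $G$ or from a cycle on which $d$ is constant. In particular, if $x\not\leq y$ then $G$ has a cycle on which $d=1$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:local}(a), walk backwards from $w$ without decreasing $d$, until a source is met or a vertex is repeated. In the second case the walk has closed a cycle, on which $d$ must be constant. For the last assertion, take $w$ with $d_w=1$ and recall that $d=0$ on the sources.
\end{proof}

If $x\not\leq y$, the cycle given by the lemma meets $I$, so $x_I\not\leq y_I$. Hence
\begin{equation}\label{eq:iso}
x\leq y\iff x_I\leq y_I\qquad\text{for all }x,y\in\fixe(f).
\end{equation}
In other words, $x\mapsto x_I$ is an order isomorphism from $\fixe(f)$ onto its image.

\subsection{The constraints given by $\nu$}

One statement covers both chains and patterns.

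\begin{lemma}\label{lem:nu}
Let $x^1,\dots,x^k$ and $y^1,\dots,y^k$ be fixed points of $f$ such that $x^p\not\leq y^p$ for all $p$, and $x^p\leq y^q$ for all $p<q$. Then $k\leq\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max} there is a cycle $C_p$ on which $x^p=1$ and $y^p=0$. If $p<q$ then $y^q=1$ on $C_p$ and $y^q=0$ on $C_q$, so the two cycles are disjoint.
\end{proof}

\subsection{The constraint given by $\nu^*$}

\begin{lemma}\label{lem:nustar}
Let $x^1,\dots,x^k$ and $y^1,\dots,y^k$ form a $k$-pattern in $\fixe(f)$, and suppose that $y^p_I=\overline{x^p_I}$ for every $p$. Then $k\leq\nu^*$.
\end{lemma}

\begin{proof}
Let $d^p=x^p-y^p$ and let $G_p$ be the subgraph induced by $\{v:d^p_v\geq 0\}$. By Lemma~\ref{lem:max} there are cycles on which $d^p=1$. {\em Among them, let $C_p$ be one that reaches the most vertices in $G_p$.} For $q\neq p$, adding $x^p\leq y^q$ and $x^q\leq y^p$ gives $d^p+d^q\leq 0$, so $d^p=-1$ on $C_q$. Thus $C_1,\dots,C_k$ is a packing, and $C_p$ is its only cycle that meets $G_p$.

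\medskip
We verify (\ref{eq:special}). Let $v\in C_p$ with $J(v)\neq\emptyset$. Then $v'$ is not the only in-neighbor of $v$. So, by Lemma~\ref{lem:local}(b), $v$ has an in-neighbor $w\neq v'$ in $G_p$. By Lemma~\ref{lem:max}, $w$ is reached in $G_p$ from a source of $G$ or from a cycle $C$ on which $d^p$ is constant. In the second case the constant is $1$, because $C$ meets $I$ and $d^p$ does not vanish on $I$. Now $C$ reaches $w$ in $G_p$, and through the arc $wv$ it reaches everything that $C_p$ reaches. By the choice of $C_p$, it follows that $C_p$ reaches $w$ too.

\medskip
In both cases $G_p$ has a walk from $C_0\cup C_p$ to $w$. A shortest such walk, followed by the arc $wv$, is a principal path. So $J(v)$ contains $0$ or $p$.
\end{proof}

We can now prove the main theorem of \cite{ARS17}.

\begin{theorem}\label{thm:upper}
For every monotone network $f$ with interaction graph $G$, the poset $\fixe(f)$ is isomorphic to a set $L\subseteq\B^\tau$ which
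\begin{enumerate}
\item is a lattice,
\item contains no chain of size $\nu+2$,
\item contains no $(\nu+1)$-pattern,
\item contains no special $(\nu^*+1)$-pattern.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $|I|=\tau$ and $L=\{x_I:x\in\fixe(f)\}$. By (\ref{eq:iso}), $L$ is isomorphic to $\fixe(f)$, so its chains and patterns lift to $\fixe(f)$. Item~1 is the Knaster-Tarski theorem. For item~2, given fixed points $z^0<\dots<z^k$, apply Lemma~\ref{lem:nu} with $x^p=z^p$ and $y^p=z^{p-1}$. Items~3 and~4 are immediate from Lemmas~\ref{lem:nu} and~\ref{lem:nustar}.
\end{proof}

The numerical bound \cite[Theorem~1]{ARS17} is deduced as in that paper. Erd\H{o}s \cite{E45} proved that {\em the size of a subset of $\B^\tau$ with no chain of size $\ell+1$ is at most the sum of the $\ell$ largest coefficients $\binom{\tau}{k}$}. If $\nu\geq1$, deleting the least and greatest elements of $L$ leaves no chain of size $\nu$. So $\phi_m(G)-2$ is at most the sum of the $\nu-1$ largest of these coefficients.

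\section{Lower bound for monotone networks}\label{sec:lower}

\subsection{A single construction}

Fix a packing $C_1,\dots,C_k$ of $G$. We want to give each cycle $C_i$ a constant value $z_i$ and to extend these values to a fixed point. For $z\in\B^k$ and any vertex $v$, put
\[
z_0=0,\qquad m_v(z)=\min_{j\in J(v)}z_j,
\]
where the minimum over the empty set is $1$. Call $Z\subseteq\B^k$ {\em admissible} if, for each $i\in[k]$ and $v\in C_i$, either $z_i\leq m_v(z)$ for all $z\in Z$, or $z_i\geq m_v(z)$ for all $z\in Z$.

\begin{lemma}\label{lem:construction}
If $Z$ is admissible then $|Z|\leq\phi_m(G)$.
\end{lemma}

\begin{proof}
Let $U=C_0\cup C_1\cup\dots\cup C_k$. Let $h_v(x)$ be the conjunction of the $x_u$ over all arcs $uv$ that are not in the packing; it equals $1$ if there is no such arc. Define
\[
f_v(x)=
\begin{cases}
0&\text{if $v\in C_0$},\\
h_v(x)&\text{if $v\notin U$},\\
x_{v'}\land h_v(x)&\text{if $v\in C_i$, $i\geq 1$, and $z_i\leq m_v(z)$ for all $z\in Z$},\\
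x_{v'}\lor h_v(x)&\text{otherwise}.
\end{cases}
\]
In the last case $J(v)\neq\emptyset$, so the conjunction $h_v$ is not empty. Hence each $f_v$ is monotone and depends exactly on the in-neighbors of $v$.

\medskip
Given $z\in Z$, let $x_v=z_i$ for $v\in C_i$ ($0\leq i\leq k$), and let $x_v=m_v(z)$ for $v\notin U$. By considering the last arc of a principal path, we see that $j\in J(v)$ if and only if some arc $uv$ outside the packing has either $u\in C_j$, or $u\notin U$ and $j\in J(u)$. Therefore $h_v(x)=m_v(z)$ for every $v$. This gives $f_v(x)=x_v$ for $v\notin U$, and the same equality is clear for $v\in C_0$. For $v\in C_i$ with $i\geq1$, the value $f_v(x)$ is $z_i\land m_v(z)$ or $z_i\lor m_v(z)$, and by admissibility we have chosen one that equals $z_i$. So $x$ is a fixed point, and it determines $z$.
\end{proof}

\subsection{Three admissible sets}

\begin{theorem}\label{thm:lower}
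Every digraph $G$ satisfies $\max\{\nu+1,\ 2^{\nu^*},\ 2^{\nu/(2c+1)}\}\leq\phi_m(G)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:construction} three times.

\medskip\noindent
{\em A chain.} Take a packing of size $\nu$ and a chain $Z\subseteq\B^\nu$ of size $\nu+1$. Any two monotone Boolean functions on a chain are comparable, so $Z$ is admissible.

\medskip\noindent
{\em A cube.} Take a special packing of size $\nu^*$ and $Z=\B^{\nu^*}$. For $v\in C_i$, condition (\ref{eq:special}) gives $m_v(z)=1$ for all $z$, or $m_v(z)\leq z_i$ for all $z$. So $Z$ is admissible.

\medskip\noindent
{\em A subcube.} Take a packing of size $\nu$ with the fewest vertices. Its cycles are chordless, so they have length at most $c$. For each of their vertices $v$ with $J(v)\neq\emptyset$, choose some $j(v)\in J(v)$. Form an undirected graph on $[\nu]$ by joining $i$ to $j(v)$ whenever $v\in C_i$ and $j(v)\notin\{0,i\}$. Any $s\geq1$ vertices of this graph span at most $cs$ edges, so one of them has at most $2c$ neighbors among them. Repeatedly selecting such a vertex and deleting it with its neighbors, we obtain an independent set $S$ with $|S|\geq\nu/(2c+1)$.

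Let $Z$ consist of the $2^{|S|}$ points of $\B^\nu$ that vanish outside $S$, and let $v\in C_i$. If $i\notin S$ or $J(v)=\emptyset$, then $z_i\leq m_v(z)$ on $Z$. Otherwise $j(v)=i$ or $j(v)\notin S$, so $m_v(z)\leq z_{j(v)}\leq z_i$ on $Z$. Thus $Z$ is admissible.
\end{proof}

\begin{theorem}
A digraph $G$ satisfies $\phi_m(G)=2^\tau$ if and only if $\nu^*=\tau$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:upper} and~\ref{thm:lower} give $2^{\nu^*}\leq\phi_m(G)\leq2^\tau$, which proves one direction. Conversely, if $f$ has $2^\tau$ fixed points then $L=\B^\tau$. The unit vectors and their negations form a special $\tau$-pattern in $L$, so $\tau\leq\nu^*$ by Lemma~\ref{lem:nustar}. The reverse inequality always holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The cycles in Lemma~\ref{lem:nustar} cannot be chosen arbitrarily. For $f(x)=(x_1,\ x_2\lor(x_1\land x_3),\ x_3)$, the fixed points $x^1=y^2=110$ and $x^2=y^1=001$ form a special $2$-pattern. We have $d^1=1$ on the loop at $2$ and $d^2=1$ on the loop at $3$, but these two loops do not form a special packing. Our rule selects the loops at $1$ and $3$, which do.

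\medskip
The new bound $2^{\nu/(2c+1)}$ is optimal up to a factor $O(\log c)$ in the exponent. To see this, take disjoint cycles $C_1,\dots,C_{c+1}$ of length $c\geq1$. For all $i<j$ add one arc from $C_i$ to $C_j$, in such a way that the added arcs have distinct heads. No new cycle is created, so $\nu=c+1$. Suppose that a monotone network on this digraph has incomparable fixed points $x$ and $y$. By Lemma~\ref{lem:max}, after exchanging $x$ and $y$ if necessary, $x-y$ equals $-1$ on some $C_i$ and $1$ on some $C_j$ with $i<j$. The head of the arc from $C_i$ to $C_j$ then contradicts Lemma~\ref{lem:local}(b). So the fixed points form a chain, and Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\phi_m=\nu+1=c+2$. This recovers the optimality of the bound $\nu+1$, which is shown in \cite{ARS17} with a strongly connected example. Disjoint unions of copies of our digraph satisfy
\[
\phi_m=2^{\nu\log_2(c+2)/(c+1)}.
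\]
We do not know whether the factor $\log c$ can always be gained in Theorem~\ref{thm:lower}.

\end{document}
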